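\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathcal]{eucal}
\usepackage[colorlinks]{hyperref}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\MPT}{\mathrm{MPT}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The generic transformation is a weakly mixing extension]
{A short proof that the generic transformation is a relatively weakly
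mixing extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Glasner, Thouvenot and Weiss that
the generic measure preserving transformation is relatively weakly mixing
over a proper nontrivial factor. The proof uses Halmos' conjugacy lemma,
Baire's theorem and textbook facts. It does not assume the theorem of Ageev
that the generic transformation is not prime, but obtains it as a
consequence. The same argument shows that every nontrivial factor of the
generic transformation is again such an extension.
\end{abstract}

\keywords{relative weak mixing, generic transformations, prime systems,
Markov operators}
\subjclass[2020]{37A25, 37A05, 37A30}

\maketitle
\tableofcontents

\section*{Introduction}

Ryzhikov asked whether the generic measure preserving transformation is a
relatively weakly mixing extension of one of its proper nontrivial factors.
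Glasner, Thouvenot and Weiss \cite[Section 2]{GTW} proved that it is.
The purpose of this note is to derive their theorem from first principles.

Let $(X,\Xcal,\mu)$ be a standard probability space without atoms, and let
$\MPT$ be the group of its automorphisms. Functions are real valued, and
sets, maps and $\sigma$-algebras are taken modulo null sets. The letter $T$
stands both for a transformation and for the operator $Tf=f\circ T$ on
$L_2(\mu)$. The group $\MPT$ carries its usual Polish group topology, in
which $T_n\to T$ means that the operators converge strongly or,
equivalently, weakly. A property is {\em generic} if it holds on a comeager
subset of $\MPT$.

\begin{defns}
Let $T\in\MPT$.
\begin{enumerate}
\item
A {\em factor} of $T$ is a $\sigma$-algebra $\Ycal\subset\Xcal$ with
$T^{-1}\Ycal=\Ycal$. It is {\em proper} if $\Ycal\ne\Xcal$ and
{\em nontrivial} if $\Ycal\ne\{\emptyset,X\}$. A system with no proper
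nontrivial factor is {\em prime}.
\item
Let $P$ be the conditional expectation onto a factor $\Ycal$. The
{\em relative product} over $\Ycal$ is the $T\times T$-invariant measure
$\la_P$ on $X\times X$ given, for bounded $f$ and $g$, by
\begin{equation}\label{rel}
\int f\otimes g\,d\la_P=\int Pf\cdot Pg\,d\mu=\ip{Pf}{g}.
\end{equation}
If $\la_P$ is ergodic, $T$ is {\em relatively weakly mixing} over $\Ycal$.
In that case $T$ itself is ergodic.
\item
$T$ is {\em RWM} if it is relatively weakly mixing over some proper
nontrivial factor.
\end{enumerate}
\end{defns}

The earlier work that bears on the theorem, and on the proof given here,
is the following.
\begin{enumerate}
\item[(i)]
The main difficulty is to show that the generic $T$ has any proper
nontrivial factor. After King's theorem on roots \cite{K}, Ageev \cite{A}
obtained factors from finite subgroups of the centralizer, and Stepin and
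Eremenko \cite{SE} found the infinite dimensional torus there. Carroy and
Melleray \cite{CM} give a recent treatment of results of this kind, in which
King's weaving procedure remains the combinatorial tool.
\item[(ii)]
Schnurr \cite{S} proved that relative weak mixing is generic among the
transformations which preserve a prescribed $\sigma$-algebra. Glasner and
Weiss \cite{GW} proved it for the extensions of a prescribed aperiodic
transformation, by means of a relative conjugacy lemma.
\item[(iii)]
The proof in \cite{GTW}, the only one known to us, takes the theorems of
Ageev and of Stepin and Eremenko and the results in (ii) as its input. It
combines them through the theory of category preserving maps
\cite{MT,M}, a proof that the class RWM is analytic, and the topological
zero-one law.
\item[(iv)]
We use none of these results, but we borrow several ideas. The $G_\delta$
description of relative weak mixing by ergodic averages, and the use of
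direct products as examples, are as in \cite{GW}. Working with pairs (transformation,
projection) comes from \cite{GTW}. Approximation of measure preserving maps
by isomorphisms goes back at least to Brown \cite{B}; see also
\cite[Section 3]{AW}, which follows Eisner. Our category argument is an
elementary relative of the local density method of \cite{K,MT}. Convex
combinations of powers are familiar as weak limits of the powers of a
generic transformation; see \cite{R}.
\end{enumerate}

What replaces the results in (i) is a simple observation. For any $T$ and
any integer valued function $\phi$, the map
$$
(x,z)\mapsto T^{\phi(z)}x
$$
is a factor map from $T\times\Id$ to $T$. Approximate it by isomorphisms,
and use these to carry the first coordinate factor over to $X$. The result
is a sequence of transformations tending to $T$, with factors whose
conditional expectations tend to $p(T)^*p(T)$, where $p$ is the generating
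function of $\phi$. This limit {\em depends continuously on $T$}, and that
is what a category argument needs.

Section \ref{pre} fixes the notation and contains two easy lemmas. In
Section \ref{main} we make the observation precise and prove the theorem.
Section \ref{fac} extends the conclusion to all nontrivial factors of the
generic transformation. The separate results of \cite{GTW} on the factors
and extensions of a fixed transformation are not treated here.

Besides Baire's theorem, the mean ergodic theorem and the isomorphism
theorem for standard measure spaces, we quote three classical facts.
\begin{itemize}
\item
(Halmos' conjugacy lemma \cite[p.~77]{H}.) The conjugates of any aperiodic
transformation are dense in $\MPT$.
\item
The product of an ergodic and a mixing transformation is ergodic.
\item
A convex set of bounded operators has the same closure in the weak and in
the strong operator topology \cite[VI.1.5]{DS}.
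\end{itemize}

\section{Some preliminaries concerning factors and Markov operators}
\label{pre}

Let $\Kb$ be the set of self-adjoint operators $Q$ on $L_2(\mu)$ such that
$Q\ch=\ch$, $Qf\ge0$ whenever $f\ge0$, and $0\le\ip{Qf}{f}\le\|f\|^2$ for
all $f$. In the weak operator topology $\Kb$ is a closed subset of the unit
ball, so it is compact and metrizable. Fix a compatible metric $d$.
Note that $\ip{Qf}{g}$ is jointly continuous in $Q\in\Kb$ and
$f,g\in L_2(\mu)$, with the norm topology on $L_2(\mu)$.

As is well known, the idempotents of $\Kb$ are exactly the conditional
expectations. (If $P\in\Kb$ and $Pf=f$, then $P|f|\ge|f|$, with equality
because the integrals agree. So an idempotent $P$ is the orthogonal
projection onto a closed vector sublattice containing $\ch$, and such a
sublattice is $L_2(\Ycal)$ for a $\sigma$-algebra $\Ycal$.)
The factors of $T$ thus correspond to the idempotents which commute with
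$T$. Put
\begin{align*}
\Lb&=\{(T,P)\in\MPT\times\Kb : P^2=P,\ TP=PT\},\\
\Wb&=\{(T,P)\in\Lb : \la_P \text{ is ergodic for } T\times T\}.
\end{align*}

\begin{lem}\label{Gdelta}
$\Wb$ is a $G_\delta$ subset of $\MPT\times\Kb$.
\end{lem}

\begin{proof}
Let $\Fcal$ consist of the indicators of a countable dense family of
measurable sets. For $Q\in\Kb$ the operator $Q-Q^2$ is nonnegative definite.
So it vanishes if and only if
$$
\ip{Qf}{f}-\|Qf\|^2<1/k\qquad\text{for all } f\in\Fcal,\ k\ge1.
$$
Each of these conditions is open, because $Q\mapsto\|Qf\|$ is lower
semicontinuous. The condition $TQ=QT$ is closed, as it says that
$\ip{Qf}{T^{-1}g}=\ip{QTf}{g}$ for all $f,g$. Hence $\Lb$ is a $G_\delta$
set.

For $(T,P)\in\Lb$ and $f,g\in\Fcal$, formula (\ref{rel}) shows that the
variance of $\frac1N\sum_{i=1}^{N}T^if\otimes T^ig$ with respect to $\la_P$
is
$$
v_N^{f,g}(T,P)=\frac1{N^2}\sum_{i,j=1}^{N}
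\ip{P(T^if\cdot T^jf)}{T^ig\cdot T^jg}-\ip{Pf}{g}^2 .
$$
This is a continuous function on $\Lb$. The functions $f\otimes g$ span a
dense subspace of $L_2(\la_P)$. By the mean ergodic theorem, $\la_P$ is
therefore ergodic if and only if $\liminf_N v_N^{f,g}(T,P)=0$ for all
$f,g\in\Fcal$, and this is a $G_\delta$ condition.
\end{proof}

We will look for factors of $T$ inside the following compact set.

\begin{defn}
Let $\Pi$ be the countable set of polynomials $p(t)=\sum_i a_it^i$ with
rational coefficients $a_i\ge0$ and $\sum_i a_i=1$. For $T\in\MPT$ set
$$
Q_p(T)=p(T)^*p(T)\in\Kb,\qquad
\Kb(T)=\overline{\{Q_p(T):p\in\Pi\}}\subset\Kb .
$$
\end{defn}

Since $\ip{Q_p(T)f}{g}=\ip{p(T)f}{p(T)g}$, each of the maps
$Q_p:\MPT\to\Kb$ is continuous.

Let $E$ denote the conditional expectation on $L_2(\mu\times\mu)$ with
respect to the first coordinate.

\begin{lem}\label{product}
Let $R\in\MPT$ be isomorphic to an irrational rotation and let $S\in\MPT$ be
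mixing. Let $\theta:(X\times X,\mu\times\mu)\to(X,\mu)$ be an isomorphism of
measure spaces, and put
$$
Vf=f\circ\theta,\qquad T=\theta\circ(R\times S)\circ\theta^{-1},\qquad
P=V^*EV.
$$
Then $(T,P)\in\Wb$ and $P\in\Kb(T)$.
\end{lem}

\begin{proof}
The relative product of $R\times S$ over its first coordinate is
$R\times S\times S$, which is ergodic. So $(T,P)\in\Wb$.

Choose $n_j\to\infty$ with $R^{n_j}\to\Id$. As $S$ is mixing,
$(R\times S)^{n_j}\to E$ weakly; that is, $T^{n_j}\to P$ weakly. Hence $P$
is in the strong closure of the convex hull of $\{T^n:n\ge0\}$, and there
are $p_j\in\Pi$ with $p_j(T)\to P$ strongly. Then $Q_{p_j}(T)\to P^*P=P$.
\end{proof}

\section{The class RWM is comeager}\label{main}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
For every $T\in\MPT$ and $p\in\Pi$ there are pairs $(T_n,P_n)\in\Wb$, with
$P_n\in\Kb(T_n)$, such that $T_n\to T$ and $P_n\to Q_p(T)$.
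\end{prop}

\begin{proof}
Write $p(t)=\sum_i a_it^i$, and take a function $\phi:X\to\{0,1,2,\dots\}$
with $\mu(\{\phi=i\})=a_i$. The map
$$
\rho:X\times X\to X,\qquad \rho(x,z)=T^{\phi(z)}x,
$$
sends $\mu\times\mu$ to $\mu$. The isometry $Vf=f\circ\rho$ satisfies
\begin{equation}\label{V}
(T\times\Id)Vf=VTf,\qquad EVf=(p(T)f)\otimes\ch .
\end{equation}

Take finite partitions $\xi_1\prec\xi_2\prec\cdots$ which generate $\Xcal$.
For each $A\in\xi_n$, the sets $\rho^{-1}A$ and $A$ are standard nonatomic
spaces of equal measure. So there is an isomorphism
$\theta_n:X\times X\to X$ which maps $\rho^{-1}A$ onto $A$ for all
$A\in\xi_n$. The unitary operator $V_nf=f\circ\theta_n$ agrees with $V$ on
$\xi_n$-measurable functions, whence $V_n\to V$ strongly.

By Halmos' conjugacy lemma there are $R_n\to T$ and $S_n\to\Id$ in $\MPT$,
with each $R_n$ isomorphic to an irrational rotation and each $S_n$ mixing.
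Then $R_n\times S_n\to T\times\Id$ strongly. Let $(T_n,P_n)$ be the pair
which Lemma \ref{product} associates with $R_n$, $S_n$ and $\theta_n$.
By (\ref{V}), for all $f,g\in L_2(\mu)$,
\begin{align*}
\ip{T_nf}{g}&=\ip{(R_n\times S_n)V_nf}{V_ng}
 \to\ip{(T\times\Id)Vf}{Vg}=\ip{Tf}{g},\\
\ip{P_nf}{g}&=\ip{EV_nf}{EV_ng}
 \to\ip{EVf}{EVg}=\ip{Q_p(T)f}{g}.\qedhere
\end{align*}
\end{proof}

Two applications of Baire's theorem now produce factors of $T$ itself.

\begin{prop}\label{baire}
There is a dense $G_\delta$ set $\Gcal\subset\MPT$ such that, for every
$T\in\Gcal$, the set
$$
\Wb(T)=\{P\in\Kb(T):(T,P)\in\Wb\}
$$
is a dense $G_\delta$ subset of $\Kb(T)$.
\end{prop}

\begin{proof}
By Lemma \ref{Gdelta}, $\Wb=\bigcap_k U_k$ for some open subsets
$U_1\supset U_2\supset\cdots$ of $\MPT\times\Kb$. For $p\in\Pi$ and $k\ge1$,
let $O(p,k)$ be the set of $T\in\MPT$ for which some $q\in\Pi$ satisfies
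$$
(T,Q_q(T))\in U_k\quad\text{and}\quad d(Q_q(T),Q_p(T))<1/k .
$$
This set is open, by the continuity of $Q_p$ and $Q_q$.

It is also dense. Given $T\in\MPT$, take $(T_n,P_n)$ from Proposition
\ref{key}. Both $P_n$ and $Q_p(T_n)$ tend to $Q_p(T)$. So for large $n$ the
open set
$$
\{Q\in\Kb:(T_n,Q)\in U_k,\ d(Q,Q_p(T_n))<1/k\}
$$
contains $P_n$. Since $P_n\in\Kb(T_n)$, it also contains some $Q_q(T_n)$.
Thus $T_n\in O(p,k)$ for large $n$, and $T_n\to T$.

Let $\Gcal=\bigcap_{p,k}O(p,k)$, a dense $G_\delta$ set, and fix
$T\in\Gcal$. For each $k$ the set $\{Q\in\Kb(T):(T,Q)\in U_k\}$ is open in
$\Kb(T)$. For every $p\in\Pi$ and $l\ge k$ it has a point within $1/l$ of
$Q_p(T)$, because $T\in O(p,l)$. So it is dense in $\Kb(T)$. The
intersection of these sets is $\Wb(T)$, and Baire's theorem in the compact
space $\Kb(T)$ completes the proof.
\end{proof}

It remains only to avoid the two trivial cases.

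\begin{thm}[Glasner, Thouvenot and Weiss]\label{RWM}
The RWM transformations form a comeager subset of $\MPT$.
\end{thm}

\begin{proof}
Let $T\in\Gcal$. As $\Wb(T)$ is nonempty, $T$ is ergodic. Take any
$f\in L_2(\mu)$ with $\int f\,d\mu=0$ and $\|f\|=1$, and let $p(t)=(2+t)/3$.
Since $f$ and $Tf$ are distinct unit vectors, $1/3\le\|p(T)f\|<1$. Thus
$0<\ip{Q_p(T)f}{f}<1$. By Proposition \ref{baire} there is a $P\in\Wb(T)$
with $0<\ip{Pf}{f}<1$, and hence with
\begin{equation}\label{nontrivial}
Pf\ne0\quad\text{and}\quad Pf\ne f .
\end{equation}
The factor determined by $P$ is nontrivial by the first condition and proper
by the second, and $T$ is relatively weakly mixing over it.
\end{proof}

\begin{rmk}
An RWM transformation is not prime. So we have also reproved the result of
Ageev \cite{A} that the prime transformations form a meager set.
\end{rmk}

\section{Every nontrivial factor of a generic transformation is RWM}
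\label{fac}

The projections we found are limits of polynomials in $T$ and $T^{-1}$, so
they act on every factor of $T$. This gives a stronger statement at no
further cost.

\begin{thm}\label{all}
If $T\in\Gcal$ and $\Acal$ is a nontrivial factor of $T$, then the
restriction of $T$ to $\Acal$ is RWM.
\end{thm}

\begin{proof}
In the proof of Theorem \ref{RWM} choose $f$ in $L_2(\Acal)$. Let
$P\in\Wb(T)$ satisfy (\ref{nontrivial}), and let $\Ycal$ be the corresponding
factor. The closed subspace $L_2(\Acal)$ is invariant under $T$ and $T^{-1}$,
hence under every element of $\Kb(T)$. So the restriction of $P$ to
$L_2(\Acal)$ is the orthogonal projection onto
$$
L_2(\Acal)\cap L_2(\Ycal)=L_2(\Acal\cap\Ycal).
$$
By (\ref{nontrivial}), the factor $\Acal\cap\Ycal$ is nontrivial and differs
from $\Acal$. By (\ref{rel}), the relative product of $\Acal$ over
$\Acal\cap\Ycal$ is the restriction of $\la_P$ to $\Acal\otimes\Acal$. It is
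ergodic because $\la_P$ is.
\end{proof}

\begin{rmk}
In particular, no nontrivial factor of the generic transformation is prime.
Whether this holds is the second of the problems listed at the end of
\cite{R}.
\end{rmk}

\end{document}
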